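# Luttinger parameters of dilute Fermi gases from two-body scattering, to fifth order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spinless fermions in one dimension with a repulsive, finite-range interaction of arbitrary strength. We prove that three coefficients of the two-body phase shift determine the ground-state energy, in the thermodynamic limit, through fifth order in the gas parameter. Previous rigorous results stop at first order, and three-body scattering is expected to enter at sixth order. As a consequence we obtain the thermodynamic Luttinger parameter and speed of sound, averaged over a narrow range of densities, to the same order and in closed form. No integrability is assumed. We apply the result to the square barrier and compare it with the Lieb-Liniger model.

*Keywords:* Luttinger liquids, dilute Fermi gases, phase shifts, one-dimensional systems

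## 1. Introduction

At low energies, a one-dimensional quantum fluid is characterised by a speed of sound $v_s$ and a Luttinger parameter $\mathcal K$ [1,2]. The effective theory takes these numbers as input. They can be calculated for integrable systems, such as hard rods [3], the Lieb-Liniger gas [4] and its fermionic dual [5]. For a generic interaction one would like to extract them from the collisions of two particles.

Valiente, Phillips, Zinner and Öhberg [6] expressed the couplings of Luttinger's model through the phase shift $\theta$ at the Fermi momentum $k_F=\pi\rho$, where $\rho$ is the density. To first order in the phase shift they found

$$\mathcal K\approx1+\frac2\pi\tan\theta(k_F).\tag{1}$$

Valiente and Öhberg later proposed a non-perturbative two-body approximation based on a universality hypothesis [7]. Sutherland's asymptotic Bethe ansatz [8] also turns a phase shift into an equation of state, but it neglects three-body diffraction. Neither method comes with an error bound for non-integrable systems.

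On the rigorous side, Agerskov, Reuvers and Solovej [9,10] proved that the energy density is $\frac{\pi^2}{3}\rho^3[1+2\rho a+\mathcal O((\rho R)^{6/5})]$, where $a$ is the scattering length and $R$ the range. Lauritsen and Seiringer improved the error in the upper bound [11]. Universality of the next term, $3(\rho a)^2$, was suggested in ref. [12] and is the first open problem of ref. [9]. It is posed there for bosons, of which spinless fermions are the impenetrable case.

In this article we prove the second-order term for fermions, together with the third, fourth and fifth. For the Luttinger parameter, in the thermodynamic sense specified in Section 8, the result is

$$\mathcal K=(1-\rho a)^2\Big[1+\frac2\pi\big(\theta(k_*)+ak_*\big)\Big]+\mathcal O\big((\rho R)^{6-\eta}\big),\qquad k_*=\frac{k_F}{1-\rho a},\tag{2}$$

for every $\eta>0$. The coefficients are those that a formal expansion of the asymptotic Bethe ansatz would give. What is new is the proof that they are exact without integrability. The three-body hypervolume of Wang and Tan [13] has the dimension of a length to the sixth power, so fifth order should be the limit of such a two-body description.

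We first remove the rare configurations in which three particles meet. We then complete a square, which leaves a small effective interaction, and map the system unitarily onto free fermions. Finally, we show that the effective interaction may be averaged in the Fermi sea.

## 2. Microscopic system

We set $\hbar=1$ and the mass equal to $1/2$, so that

$$H=-\sum_i\partial_{x_i}^2+\sum_{i<j}W(x_i-x_j).\tag{3}$$

The potential $W$ is even and non-negative, and vanishes for $|x|>R$. It is bounded outside a hard core of radius $r_0\in[0,R]$, where $r_0=0$ means that there is no core.

Let $u_k$ solve $-2u_k''+Wu_k=2k^2u_k$ with $u_k(r_0)=0$. For $r\ge R$ we have $u_k\propto\sin(kr+\theta(k))$, with

$$\theta(k)=-ak+\beta_3k^3+\beta_5k^5+\mathcal O(k^7).\tag{4}$$

Let $e(\rho)$ be the ground-state energy per unit length in the thermodynamic limit.

**Theorem.** *For every such $W$ and every $\eta>0$, as $\rho\to0$,*

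$$e(\rho)=e_5(\rho)+\mathcal O\big(\rho^3(\rho R)^{6-\eta}\big),\tag{5}$$

$$e_5(\rho)=\rho\Big[\frac{k_*^2}{3}-\frac{4\beta_3}{15\pi}k_*^5-\frac{\beta_5}{7\pi}k_*^7\Big],\qquad k_*=\frac{\pi\rho}{1-\rho a}.\tag{6}$$

For the proof we rescale lengths so that $\rho=1$ and $R=\varepsilon\to0$, and we fix $\eta<1/10$. We write $A\lesssim B$ if $|A|\le CB$, with $C$ depending only on $\eta$ and the unscaled potential, and $A\asymp B$ if also $B\lesssim A$. We write $A\prec B$ if $A\lesssim\varepsilon^{-c\eta}B$ with a numerical constant $c$. The symbol $\mathcal O_*(1)$ denotes a quantity that is $\prec1$, such as a fixed power of $\log\varepsilon$. Since $\eta$ is arbitrary, it suffices to show that $e(1)-e_5(1)\prec\varepsilon^6$.

### 2.1. Reduction to a finite ring

Spinless fermions are equivalent to impenetrable bosons [3]. Let $E(N,L)$ be the ground-state energy of $N$ such bosons on a ring of length $L$. The corresponding fermions are periodic for odd $N$ and antiperiodic for even $N$. The ground state is non-negative and translation invariant.

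Take $L\asymp\varepsilon^{-6}$ and $1/2\le N/L\le2$. We shall prove that

$$E(N,L)=L\,e_5(N/L)+\mathcal O_*(1).\tag{7}$$

The upper bound holds unconditionally. The lower bound holds provided that, for some $\mu\lesssim1$,

$$E(N,L)-E(N-n,L)\le\mu n\quad\text{for all }n\le N.\tag{8}$$

The theorem follows from this by standard localisation (cf. ref. [14]). Choose $\Lambda(x)$ supported in $[-1,L+1]$, with $\sum_n\Lambda(x-nL)^2=1$ and $\Lambda'\lesssim1$.

For the upper bound take $L=N-3$, and multiply the periodic ground state by $\prod_i\Lambda(x_i)$. This gives a normalised Dirichlet state whose energy is higher by at most a constant. Copies separated by unit corridors fill the line at density one, so $e(1)\le[E(N,N-3)+C]/N$.

For the lower bound take $L$ an integer, and consider the ground state of $ML$ particles on a ring of length $ML$. Apply the isometry $f\mapsto(\Lambda(\cdot-nL)f)_n$ to each particle, and drop the interactions between different pieces. The energy increases by at most $CM$, and each piece fits on a ring of length $L+3$. Letting $M\to\infty$, with $\mu=e_5'(1)$, we obtain

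$$Le(1)\ge\mu L+\min_n\,[E(n,L+3)-\mu n]-C.$$

A minimiser $N$ satisfies (8) on this ring. Comparison with free fermions and with hard rods of diameter $\varepsilon$ shows that $N/L\to1$. Equation (7) and the convexity of $e_5$ on $[1/2,2]$ now give the lower bound.

## 3. Two-body collisions

Let $u$ be the zero-energy solution, regarded as a function of $s=r-a$ and normalised by $u=s$ for $r\ge\varepsilon$. It is convex, so $r_0\le a\le\varepsilon$. Define $I_1=\int u^2$ and $I_2=\int I_1^2/u^2$, both integrated from the wall $r=r_0$. The Riccati equation gives

$$\frac{u_k'}{u_k}=\frac{u'}u-k^2\frac{I_1}{u^2}-k^4\frac{I_2}{u^2}+\mathcal O(k^6).$$

For $r\ge\varepsilon$ the left side equals $k\cot(kr+\theta)$, and therefore

$$I_1=\frac{s^3}3+\beta_3,\qquad I_2=\frac{s^5}{45}+\frac{\beta_3s^2}3+\beta_5-\frac{\beta_3^2}s.\tag{9}$$

We introduce

$$g=\frac s3-\frac{I_1}{u^2},\qquad f=-\int_s^\infty g,\qquad t=(3I_1)^{1/3}\in[0,\infty),\tag{10}$$

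and write $s=S(t)=t+h(t)$. Then $u^2ds=t^2dt$, and $g=-\beta_3/s^2$ for $r\ge\varepsilon$. Near the wall, $u\propto(r-r_0)[1+\mathcal O((r-r_0)^2/\varepsilon^2)]$. With $\lambda=\varepsilon+|s|\asymp\varepsilon+t$, scaling therefore gives

$$S'\asymp1,\qquad f\lesssim\frac{\varepsilon^3}\lambda,\qquad g,h\lesssim\frac{\varepsilon^3}{\lambda^2},\qquad g',h'\lesssim\frac{\varepsilon^3}{\lambda^3},\qquad h''\lesssim\frac{\varepsilon^3}{\lambda^4}.\tag{11}$$

For $r\ge2\varepsilon$, every further derivative contributes a factor $1/\lambda$.

We shall also need the identity

$$\int_0^\infty\Big[g(S)^2-\frac8{15}b(t)\Big]t^2dt=\beta_5,\qquad b(t)=Sg(S)+\frac{\beta_3}t.\tag{12}$$

To prove it, note that $(g^2-\frac8{15}sg)u^2=(I_2-s^2I_1/15)'$. By (9), the integral up to $t$ equals $\beta_5-\beta_3^2/S+\frac4{15}\beta_3(S^2-t^2)$, which tends to $\beta_5$.

## 4. Suppression of many-body collisions

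### 4.1. Correlation functions

We first show that, under (8), the $n$-particle densities of the ground state $\psi$ obey

$$\rho_n(x_1,\dots,x_n)\le C_n\prod_{i<j}\min(1,|x_i-x_j|)^2,\qquad n\ge2.\tag{13}$$

We start from the Schrödinger inequality of M. and T. Hoffmann-Ostenhof [15]. Multiply the eigenvalue equation by $\psi$ and integrate over $N-n$ particles. Their energy is at least $E(N-n,L)$, and the remaining interactions are non-negative. By the Cauchy-Schwarz inequality, $\varphi=\sqrt{\rho_n}$ satisfies $-\Delta\varphi\le n\mu\varphi$ weakly.

Extend $\varphi$ periodically to $\mathbb R^n$. It vanishes on the boundary of the region $x_1<\dots<x_n$, so the maximum principle gives $\varphi\le e^{n\mu}e^{\Delta_D}\varphi$ there. The Dirichlet heat kernel is $\det[(4\pi)^{-1/2}e^{-(x_i-x_j')^2/4}]$ [16].

Group the $x_i$ into clusters with consecutive distances below one, and take divided differences of the rows within each cluster. This extracts the factor $\prod_{i<j}\min(1,|x_i-x_j|)$ and leaves a kernel with Gaussian decay. Let $\mathcal N_\delta$ count the particles in an interval of length $\delta$. By Hölder's inequality and translation invariance, the integral of $\rho_n$ over any unit cube is at most $\langle\mathcal N_1^n\rangle$. We thus obtain (13) with an extra factor $\langle\mathcal N_1^n\rangle$.

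For integer $1/\delta$ we have $\langle\mathcal N_1^n\rangle\le\delta^{-n}\langle\mathcal N_\delta^n\rangle$. Integrating the bound just obtained over $[0,\delta]^n$ gives

$$\langle\mathcal N_\delta^n\rangle\le(2n)^n+2^n\langle\mathcal N_\delta(\mathcal N_\delta-1)\cdots(\mathcal N_\delta-n+1)\rangle\le(2n)^n+C_n\delta^{n^2-n}\langle\mathcal N_\delta^n\rangle.$$

A small fixed $\delta$ now bounds the moment, and (13) follows. The argument includes the free gas, $W=0$.

### 4.2. Removal of clusters

Label the particles in order, with $x_{i+N}=x_i+L$. Put $\ell=\varepsilon^{1-\eta}$, $\sigma=\varepsilon^\eta$ and $m=\lceil6/\eta\rceil$. Let $\vartheta$ increase smoothly from $0$ on $[0,1]$ to $1$ on $[2,\infty)$, and define

$$\Gamma=\prod_i\vartheta\Big(\frac{x_{i+2}-x_i}\ell\Big)\vartheta\Big(\frac{x_{i+m}-x_i}\sigma\Big).$$

By (13), the expected number of $n$-tuples of diameter below $\delta$ is $\lesssim N\delta^{n^2-1}$. Since $N\asymp\varepsilon^{-6}$, we have $\|\Gamma\psi\|\to1$ and

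$$\langle\Gamma\psi,(H-E)\Gamma\psi\rangle=\langle|\nabla\Gamma|^2\rangle_\psi\lesssim N\big(\ell^6+\sigma^{(m+1)^2-3}\big)\prec1.\tag{14}$$

We call $\Gamma\psi/\|\Gamma\psi\|$ the *cut-off ground state*.

A configuration is *sparse* if $x_{i+2}-x_i\ge\ell/2$ and $x_{i+m}-x_i\ge\sigma/2$ for all $i$. A distribution is *regular* if it is supported on sparse configurations and has the following property. For each $n$ and all $\delta_1,\dots,\delta_{n-1}\ge\varepsilon$, the expected number of $n$-tuples with consecutive distances at most $\delta_1,\dots,\delta_{n-1}$ is bounded by the number computed from the density

$$C_n\prod_{i<j}\min(1,\varepsilon+|x_i-x_j|)^2.\tag{15}$$

By summing over dyadic values of the $\delta_l$, we may use (15) to estimate the power-law majorants that occur below.

Cut-off ground states are regular, and are sparse with a margin of a factor two. They remain regular under the shifts $x_i\to x_i\pm ia$, and under maps that move each particle by $\mathcal O(\varepsilon)$. Indeed, these operations change every $\varepsilon+|x_i-x_j|$ by a bounded factor.

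## 5. Effective interaction

From now on, states are cyclically symmetric functions of the gaps between neighbours. We use the hard-rod coordinates $y_i=x_i-ia$, on a ring of length $L'=L-Na$, with gaps $s_i=y_{i+1}-y_i\ge r_0-a$. The free ground state on this ring and its energy are

$$\psi_0\propto\prod_{i<j}\sin p(y_j-y_i),\qquad E_0=\frac{p^2}3(N^3-N),\qquad p=\frac\pi{L'}.$$

Its Fermi momentum is $k_*=pN$.

Let $D_i=(\partial_{i+1}-\partial_i)/2$. This differentiates with respect to $s_i$, keeping the centre of the pair and all other particles fixed. Let $z_{ik}$ be the position of particle $k\ne i,i+1$ relative to that centre. Distances are always measured along the shorter arc. We define $q_i$ by $D_i\log|\psi_0|=1/s_i-s_iq_i/3$. Explicitly, with $s=s_i$,

$$q_i=\frac3s\Big(\frac1s-p\cot ps\Big)+\sum_{k\ne i,i+1}\frac{3p\sin(ps)/(2s)}{\sin p(z_{ik}+s/2)\,\sin p(z_{ik}-s/2)}.\tag{16}$$

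Take a smooth even function $\chi$ with values in $[0,1]$, equal to one on $[-1/8,1/8]$ and to zero outside $(-1/4,1/4)$. Set

$$\chi_i=\chi\Big(\frac{s_i}\sigma\Big)\prod_{k\ne i,i+1}\chi\Big(\frac{s_i}{z_{ik}}\Big),\qquad Q_i=\chi_iq_i,\qquad Z_i=\frac{D_iQ_i}{s_i}-\frac23q_iQ_i.\tag{17}$$

### 5.1. Basic estimates

Let $\lambda_i=\varepsilon+|s_i|$ and $d_i=\min(\sigma,\min_k|z_{ik}|)$. We call gap $i$ *active* if $|s_i|\le d_i/4$. The function $\chi_i$ vanishes unless $i$ is active, and equals one if $|s_i|\le d_i/8$. In a sparse configuration, active gaps have $d_i\gtrsim\ell$ and are never adjacent. Also, $\chi_i=1$ whenever $s_i\lesssim\varepsilon$.

Sparseness gives $\sum_k|z_{ik}|^{-j}\lesssim d_i^{-j}$ for $j\ge2$. It also implies that the symmetric matrix $w_{ik}=(1+|y_i-y_k|/\sigma)^{-3}$ has bounded row sums, and hence bounded norm. The terms of the sum in (16) are even in $s$ and scale as $z^{-2}$. For active $i$ it follows that

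$$q_i,Q_i\lesssim d_i^{-2},\quad D_iq_i,D_iQ_i\lesssim|s_i|d_i^{-4},\quad Z_i\lesssim d_i^{-4},\quad D_iZ_i\lesssim|s_i|d_i^{-6},$$

$$\partial_kq_i,\partial_kQ_i\lesssim d_i^{-3}w_{ik},\qquad\partial_kD_iq_i\lesssim d_i^{-4}w_{ik},\qquad\partial_kZ_i\lesssim d_i^{-5}w_{ik}.\tag{18}$$

Most errors will be controlled by $\alpha_i=\varepsilon^3/(\lambda_id_i^3)$, which we set to zero for inactive gaps. In a regular distribution, a pair and a third particle at distance $d$ carry the weight $\lambda^2d^4$. Therefore

$$\Big\langle\sum_i\alpha_i^2\Big\rangle\lesssim N\varepsilon^6\Big[\int_\varepsilon^\sigma\frac{\mathrm dd}{d^2}\int_0^d\mathrm ds+\sigma^{-5}\Big]\prec1,\tag{19}$$

where the last term accounts for $d_i=\sigma$. Moreover, if $\partial_kO_i\lesssim\alpha_iw_{ik}$, then $|\nabla\sum_iO_i|^2\lesssim\sum_i\alpha_i^2$.

### 5.2. Completing the square

We now trade the strong potential for a weak one, in the spirit of Dyson [17]. Define the vector field

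$$A=\nabla\log|\psi_0|+\sum_iP_i\nabla s_i,\qquad P_i=\frac{u'(s_i)}{u(s_i)}-\frac1{s_i}+g(s_i)Q_i.$$

The poles at $s_i=0$ cancel between $\nabla\log|\psi_0|$ and the terms $-1/s_i$. On sparse configurations only neighbours interact, and $P_iP_{i+1}=0$. Hence

$$\operatorname{div}A+|A|^2=-E_0+2\sum_i\Big[D_iP_i+P_i^2+2P_i\Big(\frac1{s_i}-\frac{s_iq_i}3\Big)\Big].$$

We insert $2u''=Wu$ and $g'+2gu'/u=\frac{2s}3(u'/u-1/s)$, and use $Q_i=q_i$ wherever $u'/u\ne1/s$. The right side becomes $-E_0+\sum_iW(s_i+a)-V$, where

$$V=\sum_iV_i,\qquad V_i=-2s_ig(s_i)Z_i-2g(s_i)^2Q_i^2.\tag{20}$$

An integration by parts gives, for every normalised state supported on sparse configurations, the exact identity

$$\langle\psi,H\psi\rangle=E_0+\mathcal D+\langle V\rangle_\psi,\qquad\mathcal D=\|\nabla\psi-A\psi\|^2.\tag{21}$$

The simple poles of $A$ at the walls are harmless, by Hardy's inequality.

## 6. Mapping onto free fermions

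The term $\mathcal D$ plays the role of an excitation energy, but the gaps $s_i$ can be negative. We therefore transport the state to the configuration space of free fermions. The map is a backflow transformation [18], generated by a continuity equation as in Moser's method [19].

### 6.1. Construction of the map

For $0\le\tau\le1$ let $S_\tau(t)=t+\tau h(t)$. Define the following functions of $s=S_\tau(t)$:

$$u_\tau=\frac t{\sqrt{S_\tau'(t)}},\quad f_\tau=\tau f(S(t)),\quad\xi_\tau=h(t),\quad\zeta_\tau=-\frac2{u_\tau^2}\int_0^t\Big[f(S)-\frac{hS_\tau}3\Big](t')\,t'^2dt'.$$

The pair $(u_\tau,f_\tau)$ interpolates between $(s,0)$ and $(u,f)$. With primes now denoting derivatives in $s$, we have by construction

$$\partial_\tau u_\tau^2+(\xi_\tau u_\tau^2)'=0,\qquad(u_\tau^2\zeta_\tau)'=-2u_\tau^2\big[\partial_\tau f_\tau+\xi_\tau(f_\tau'-s/3)\big].\tag{22}$$

By (11), $f_\tau$ and $\xi_\tau$ obey the same bounds as $f$ and $h$, while $\zeta_\tau\lesssim\varepsilon^3$ and $\zeta_\tau'\lesssim\varepsilon^3/\lambda$. Evaluating these functions at $s_i$, we set

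$$X_i=\chi_i(\xi_\tau+q_i\zeta_\tau),\qquad F_i=\chi_i\Big[\log\frac{u_\tau}{|s_i|}+q_if_\tau\Big],\qquad\Psi_\tau=|\psi_0|\,e^{\sum_iF_i}.$$

Let $\Phi_\tau$ be the flow of the vector field $\sum_iX_iD_i$. We have $X_i\lesssim\varepsilon^3/\lambda_i^2\le\varepsilon$ and $\partial_kX_i\lesssim w_{ik}$. Thus each particle moves by $\mathcal O(\varepsilon)$. By Gronwall's inequality, the matrix $\nabla\Phi_\tau$ and its inverse have norm $\lesssim1$.

On the wall $s_i=S_\tau(0)$ we have $X_i=h(0)$ and $X_{i\pm1}=0$, so the flow follows the walls. Consequently $\Phi=\Phi_1$ identifies the relevant sparse parts of the free domain, where all gaps are positive, and the physical domain.

With $J$ the Jacobian of $\Phi$, define $\tilde\psi=\sqrt J\,\psi\circ\Phi$ and its excitation energy $\mathcal E=\|\nabla\tilde\psi\|^2-E_0$. We shall take either $\psi$ or $\tilde\psi$ to be a cut-off ground state. All distributions along the flow are then regular.

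### 6.2. Excitation energy

We claim that

$$\mathcal E\le C\mathcal D+\mathcal O_*(1),\qquad\mathcal D\le C\mathcal E+\mathcal O_*(1).\tag{23}$$

Liouville's formula gives $\tilde\psi/\psi_0=e^G(\psi/\Psi_1)\circ\Phi$, where $G=\int_0^1M\circ\Phi_\tau\,d\tau$ and

$$M=\sum_iM_i+\sum_{j\ne i}X_jD_jF_i,\qquad M_i=\partial_\tau F_i+X_i\Big(\frac1{s_i}-\frac{s_iq_i}3+D_iF_i\Big)+\frac12D_iX_i.$$

For $|s_i|<d_i/8$, the two identities (22) cancel the terms of order zero and one in $q_i$. What remains is

$$M_i=\big(f_\tau X_i+\tfrac12\zeta_\tau\big)D_iq_i+q_i^2\zeta_\tau\big(f_\tau'-s_i/3\big),$$

and (11) and (18) give $\partial_kM_i\lesssim\varepsilon^3d_i^{-4}w_{ik}$.

In the rest of the active region we have $s_i\asymp d_i\gg\varepsilon$. There $F_i$, $\partial_\tau F_i$ and $X_i/d_i$ are $\lesssim\varepsilon^3/d_i^3$, and each derivative contributes $1/d_i$, so the same bound holds. In both cases $\partial_kM_i\lesssim\alpha_iw_{ik}$.

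In the cross terms both gaps are active, so the two pairs are disjoint. For $k\ne i,i+1$ we have

$$\partial_kF_i\lesssim\alpha_iw_{ik},\qquad\partial_l\partial_kF_i\lesssim\frac{\alpha_i}{\lambda_i}w_{ik}(w_{il}+\delta_{kl}).$$

Since $X_j\lesssim\varepsilon\le\lambda_i$ and $\partial_lX_j\lesssim w_{jl}$, we obtain $\partial_lM\lesssim\sum_i\alpha_i(w+w^2)_{il}$, where $w^2$ is the matrix square. Hence $|\nabla M|^2\lesssim\sum_i\alpha_i^2$, and (19) gives $\langle|\nabla G|^2\rangle_{\tilde\psi}\prec1$.

Next, $\nabla\log\Psi_1-A=\sum_if(s_i)\nabla Q_i$, whose square is also $\lesssim\sum_i\alpha_i^2$. Finally, $\mathcal E=\|\psi_0\nabla(\tilde\psi/\psi_0)\|^2$ and

$$\psi_0\nabla\frac{\tilde\psi}{\psi_0}=\sqrt J\,(\nabla\Phi)^T\big(\nabla\psi-\psi\nabla\log\Psi_1\big)\circ\Phi+\tilde\psi\nabla G.$$

Taking norms proves (23).

### 6.3. Transformed interaction

On the free domain, whose gaps we denote by $t_i$, define

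$$\tilde V=-2\sum_i\big[S(t_i)g(S(t_i))Z_i+g(S(t_i))^2Q_i^2\big].\tag{24}$$

We claim that

$$\langle V\rangle_\psi=\langle\tilde V\rangle_{\tilde\psi}+\mathcal O_*(1).\tag{25}$$

Let $V_i^\tau$ be given by (20), with the argument of $sg(s)$ and $g(s)^2$ replaced by $S(S_\tau^{-1}(s_i))$. This interpolates between (24) and (20). Along the flow, the new argument changes at a rate $\lesssim|X_i-\xi_\tau|\lesssim\varepsilon^3d_i^{-2}$. Using (11) and (18), we find

$$\frac d{d\tau}(V_i^\tau\circ\Phi_\tau)\lesssim\alpha_i^2+\sum_{j\ne i}\frac{\varepsilon^6w_{ij}}{\lambda_id_i^5\lambda_j^2},$$

where only active $i$ and $j$ contribute. The first term is covered by (19).

For the second, apply (15) to the two pairs and the particle nearest to pair $i$. The weight $\lambda_j^2$ cancels the denominator, and the integral of $w_{ij}$ over the size and position of pair $j$ is $\lesssim1$. There remains $\int_0^\sigma\mathrm dd\,d^{-1}\int_0^d\mathrm ds\,\lambda$ with $\lambda\lesssim d$, which is bounded. If the nearest particle belongs to pair $j$, the position integral is simply absent. The case $d_i=\sigma$ contributes at most $\sigma^{-3}$. The total is $\prec N\varepsilon^6$, which proves (25).

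## 7. The effective interaction in the Fermi sea

### 7.1. Effect of particle-hole excitations

We now show that, for regular $\tilde\psi$,

$$\langle\tilde V\rangle_{\tilde\psi}-\langle\tilde V\rangle_{\psi_0}\prec1+\sqrt{\mathcal E}.\tag{26}$$

**Expansion in many-body potentials.** The definitions (16) and (17) make sense for any pair of particles, and the cutoff vanishes unless they are neighbours. Let the pair have centre $Y$ and separation $t$. After differentiating, restrict the sums in $q$ and $Dq$ to $|z|\ge4t$, which changes nothing. Then expand the products in $\chi_i$ and $\chi_i^2$ in powers of $\chi-1$ and $\chi^2-1$.

Each resulting term involves the pair, some particles within distance $8t\le2\sigma$ of $Y$, and at most two others. Thus $\tilde V$ is a sum of $(n+2)$-body potentials $U_n(t,z_1,\dots,z_n)/n!$, supported in $0<t<\sigma$, with

$$|U_n|\le\frac{C^{n+1}\varepsilon^3\,\Omega}{(\varepsilon+t)\Delta^4},\qquad\Omega=\prod_l\Big(1+\frac{|z_l|}\sigma\Big)^{-2},\qquad\Delta=\min\big(\sigma,\min_l(t+|z_l|)\big).\tag{27}$$

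Let $U$ be the part with $n\le10m$ and $\Delta\ge\ell/2$. On sparse configurations $\tilde V=U$. The state $\psi_0$ is determinantal, so Fischer's inequality gives $\rho_{n+2}\le C^n\rho_3$. Its average of $|\tilde V-U|$ is therefore $\lesssim N\varepsilon^3(\ell^3+\sigma^{10m-4})\prec1$. It remains to prove (26) for each of the finitely many terms of $U$.

**Second quantisation.** Let $c(y)$ be the fermion field. Write $c=c_<+c_>$, where $c_<$ contains the momenta $|k|\le2k_*$. Put $\tilde c_k=c_k$ outside the Fermi sea and $\tilde c_k=c_k^\dagger$ inside. At fixed particle number,

$$\mathcal E=\sum_k|k^2-k_*^2|\,\langle\tilde c_k^\dagger\tilde c_k\rangle\gtrsim\int\big(\|c_>\tilde\psi\|^2+\|\partial c_>\tilde\psi\|^2\big)dy.\tag{28}$$

The average of a term of $U$ is proportional to $\int U_n\|\Theta\tilde\psi\|^2$, where $\Theta=c(y_1)c(y_2)\prod_lc(Y+z_l)$ and $y_{1,2}=Y\mp t/2$. Let $\Theta_<$ be the same product with $c_<$ in place of $c$. Anticommutation and Newton's interpolation formula give

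$$c_<(y_1)c_<(y_2)c_<(y_3)=(y_2-y_1)(y_3-y_1)(y_3-y_2)\,c_<[y_1]\,c_<[y_1,y_2]\,c_<[y_1,y_2,y_3].\tag{29}$$

The divided differences on the right, and their derivatives, are bounded operators of the form

$$L'^{-1/2}\sum_{|k|\le2k_*}F(k)e^{ikY}c_k,\qquad F\lesssim1.\tag{30}$$

Taking for $y_3$ the nearest particle, we get $\|\Theta_<\|\lesssim t\Delta^2$ if $\Delta<\sigma$. In all cases $\|\Theta_<\|\lesssim t$.

**High momenta.** By (27) and the Cauchy-Schwarz inequality, the error made in replacing $\Theta$ by $\Theta_<$ is $\lesssim\sqrt{B_1B_2}$, where

$$B_1=\int\frac{\varepsilon^6\Omega}{\Delta^8}\big(\|\Theta\tilde\psi\|^2+\|\Theta_<\tilde\psi\|^2\big),\qquad B_2=\int\frac\Omega{t^2}\|(\Theta-\Theta_<)\tilde\psi\|^2.$$

Both integrals run over the support of $U$. Regularity and (29) give $B_1\lesssim N\varepsilon^6(|\log\ell|+\sigma^{-5})\prec1$.

To bound $B_2$, let $\Xi$ be any vector obtained from $\tilde\psi$ by annihilation operators. Its configurations are subsets of sparse ones, so

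$$\int(1+|z|/\sigma)^{-2}\|c(Y+z)\Xi\|^2dz\lesssim\|\Xi\|^2.\tag{31}$$

The same holds for $c_<$, which is bounded.

We replace the two fields of the pair first. Equation (31) removes the other fields. The difference $c_>(y_1)c(y_2)+c_<(y_1)c_>(y_2)$ is antisymmetric, so Hardy's inequality replaces $1/t$ by a derivative, which we may take to be $\partial_{y_1}$. We use (31) for $c(y_2)$ and the boundedness of $\partial c_<$. By (28), the result is $\lesssim\mathcal E$.

We then replace the other fields one at a time. Each term contains the factor $c_<(y_1)c_<(y_2)$, whose norm cancels $1/t$. It also contains one $c_>$, which we anticommute onto $\tilde\psi$. Equations (31) and (28) again give $\mathcal E$. Thus $B_2\lesssim\mathcal E$.

**Low momenta.** Up to the explicit factors in (29), $\Theta_<^\dagger\Theta_<$ is a product of a bounded number of operators (30) and their adjoints. By Wick's theorem, it equals its average in $\psi_0$ plus normal-ordered monomials in $\tilde c$ and $\tilde c^\dagger$. These have bounded coefficients and at least two factors.

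Since $k_*$ lies halfway between two levels, $|k^2-k_*^2|\gtrsim1/L$. We split each factor into $\mathcal O(\log L)$ shells on which $|k^2-k_*^2|\asymp2^{-j}$. An annihilation operator $\tilde c_j(Y)$ from shell $j$ satisfies

$$\|\tilde c_j(Y)\|\lesssim2^{-j/2},\qquad\int\|\tilde c_j(Y)\tilde\psi\|\,dY\lesssim2^{j/2}\sqrt{L\mathcal E}.$$

In each monomial, choose a factor with the smallest $j$. Move it to the right if it annihilates and to the left if it creates, which only changes a sign. Apply the second bound to this factor and the first bound to the others. Any one of the others cancels $2^{j/2}$.

The $Y$-integral of the difference between the two averages is therefore $\prec t^2\Delta^4\sqrt{L\mathcal E}$. Integration against (27) gives $\varepsilon^3\sqrt{L\mathcal E}\asymp\sqrt{\mathcal E}$. This completes the proof of (26).

### 7.2. Average over the Fermi sea

For a function $O$ of a pair and its surroundings, let $t^2\mathcal C_t[O]\,dt$ be the average in $\psi_0$ of the sum of $O$ over pairs with separation in $[t,t+dt]$. Write $\psi_0=t\varphi$. Then

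$$\varphi^2q=-\frac{3\varphi D\varphi}t,\qquad\varphi^2q^2=\frac{9(D\varphi)^2}{t^2},\qquad\varphi^2Z=\frac{D(\varphi^2Q)}t.\tag{32}$$

The last identity says that $t\,\mathcal C_t[Z]=\partial_t\mathcal C_t[Q]$. Inserting $Sg(S)=b-\beta_3/t$ in (24), we obtain

$$\langle\tilde V\rangle_{\psi_0}=-2\beta_3\,\mathcal C_0[Q]-2\int_0^\infty\big(b\,\mathcal C_t[Z]+g(S)^2\mathcal C_t[Q^2]\big)t^2dt.\tag{33}$$

Ignore the cutoff $\chi$ for a moment, and expand the Slater determinant along the pair. Different pairs of occupied momenta $k_1<k_2$ multiply orthogonal states of the remaining particles. The expressions (32) are quadratic in $\varphi$. We may therefore evaluate them with $\varphi=\sin(kt)/(kt)$, where $k=(k_2-k_1)/2$, and sum with the weight $4k^2/L'$. For this $\varphi$,

$$\varphi^2q=k^2-\tfrac4{15}k^4t^2+\mathcal O(t^4),\qquad\varphi^2q^2=k^4+\mathcal O(t^2).$$

For $t<\sigma/8$, the cutoff matters only if a third particle has $|z|\le8t$. At such a position, (29) shows that $t^jD^j\varphi$, for $j\le2$, has norm $\lesssim t^2$ in the remaining coordinates. The cutoff thus changes $\mathcal C_t[Z]$ and $\mathcal C_t[Q^2]$ by $\mathcal O(Nt)$, and $\mathcal C_t[Q]$ by $\mathcal O(Nt^3)$. For larger $t$ all three are $\prec N$. With $\nu_j=(4/L')\sum_{k_1<k_2}k^{j+2}$, we conclude that $\mathcal C_0[Q]=\nu_2$ and

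$$\big|\mathcal C_t[Z]+\tfrac8{15}\nu_4\big|+\big|\mathcal C_t[Q^2]-\nu_4\big|\prec N\min(t,1).$$

Both $t^2b$ and $t^2g^2$ are $\lesssim\varepsilon^6/(\varepsilon+t)^2$, so these errors contribute $\mathcal O_*(1)$ to (33). The remaining integral is exactly (12), and hence

$$\langle\tilde V\rangle_{\psi_0}=-2\beta_3\nu_2-2\beta_5\nu_4+\mathcal O_*(1).\tag{34}$$

Replacing sums by integrals gives $\nu_2=2Nk_*^5/(15\pi)+\mathcal O(1)$ and $\nu_4=Nk_*^7/(14\pi)+\mathcal O(1)$. Since $E_0=Nk_*^2/3+\mathcal O(1)$, we arrive at

$$E_0+\langle\tilde V\rangle_{\psi_0}=L\,e_5(N/L)+\mathcal O_*(1).\tag{35}$$

## 8. Final energy and Luttinger parameters

Equations (21), (25), (26) and (35) combine into

$$\langle\psi,H\psi\rangle=L\,e_5(N/L)+\mathcal D+\mathcal O_*(1)\,(1+\sqrt{\mathcal E}).\tag{36}$$

For the upper bound, let $\tilde\psi$ be the cut-off free ground state. Then $\mathcal E\prec1$ by (14), and $\mathcal D\prec1$ by (23).

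For the lower bound, let $\psi$ be the cut-off interacting ground state. By (14), the left side of (36) is $E(N,L)+\mathcal O_*(1)$. By (23), $\mathcal D\ge\mathcal E/C-\mathcal O_*(1)$, and this absorbs the term in $\sqrt{\mathcal E}$ at a cost $\mathcal O_*(1)$. This proves (7), and with it the theorem. $\square$

In the original units, and in powers of the density, the theorem reads

$$\begin{aligned}e(\rho)=\frac{\pi^2\rho^3}3\Big[&1+2a\rho+3a^2\rho^2+\Big(4a^3-\frac{4\pi^2}5\beta_3\Big)\rho^3+(5a^4-4\pi^2a\beta_3)\rho^4\\&+\Big(6a^5-12\pi^2a^2\beta_3-\frac{3\pi^4}7\beta_5\Big)\rho^5+\mathcal O\big((\rho R)^{6-\eta}\big)\Big].\end{aligned}\tag{37}$$

For a Galilean-invariant fluid, the Luttinger parameters are fixed by the compressibility [1]:

$$\mathcal K^{-2}=\frac{e''(\rho)}{2\pi^2\rho},\qquad v_s=\frac{v_F}{\mathcal K},\qquad v_F=2k_F.\tag{38}$$

We take these relations as definitions. Differentiating (6) gives

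$$\frac{e_5''(\rho)}{2\pi^2\rho}=(1-\rho a)^{-4}\Big[1-\frac4\pi\big(\beta_3k_*^3+\beta_5k_*^5\big)\Big].\tag{39}$$

The function $e$ is convex, but we have not shown it to be smooth, so we treat $e''$ as a measure and average it. Fix a smooth function $\omega$ supported in $(-1,1)$, with unit integral and vanishing moments of orders one to five. For $\rho R\le\delta\le1/2$, define

$$\mathcal K_\delta^{-2}(\rho)=\int\omega(x)\,\mathcal K^{-2}\big(\rho(1+\delta x)\big)\,dx.$$

This average leaves polynomials of degree five unchanged, so it changes (39) by $\mathcal O((\rho R)^6)$. The contribution of $e-e_5$ is bounded by (5) after two integrations by parts. Using (4), we obtain

$$\mathcal K_\delta=(1-\rho a)^2\Big[1+\frac2\pi\big(\theta(k_*)+ak_*\big)\Big]+\mathcal O\big(\delta^{-2}(\rho R)^{6-\eta}\big).\tag{40}$$

For fixed $\delta$ this is Eq. (2), and the speed of sound follows from (38). The window may also shrink: $\delta=(\rho R)^{1/3}$ still resolves the fifth order. If $\mathcal K$ exists pointwise and has an expansion in powers of $\rho$ to that order, then (40) forces the expansion to be

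$$\mathcal K=1-2a\rho+a^2\rho^2+2\pi^2\beta_3\rho^3(1+a\rho+a^2\rho^2)+2\pi^4\beta_5\rho^5+\dots\tag{41}$$

At first order this agrees with (1). Equation (40) gains four orders through two changes to that formula. The hard-rod phase $-ak$ is treated exactly, and the remaining phase is evaluated at the Fermi momentum $k_*$ of the free volume.

## 9. Square barrier and Lieb-Liniger models

Equation (9) can be written as $\beta_3=\int[u^2-\max(s,0)^2]\,ds$. Convexity gives $u\ge\max(s,0)$, so $\beta_3>0$ unless $W$ is a pure hard core. At low density, every other potential in our class therefore has a lower energy and a larger Luttinger parameter than hard rods with the same scattering length.

As an example, take the square barrier $W=2\kappa^2$ for $|x|<R$. Inside the barrier, $u=\sinh(\kappa r)/(\kappa\cosh\kappa R)$. With $T=\tanh\kappa R$, we find

$$a=R-\frac T\kappa,\qquad\beta_3=\frac1{\kappa^3}\Big[\frac T2-\frac{T^3}3-\frac{\kappa R}2(1-T^2)\Big].$$

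The full phase shift to be inserted in (40) follows from $k\cot(kR+\theta)=\sqrt{\kappa^2-k^2}\coth(R\sqrt{\kappa^2-k^2})$. The result holds for any fixed barrier height.

The Lieb-Liniger and Cheon-Shigehara models lie outside our hypotheses, but they provide an independent check of the coefficients. Their phase shift is $\theta=-\arctan(ak)$, with $\rho a=-2/\gamma$ and $\gamma$ the Lieb-Liniger parameter. Thus $\beta_3=a^3/3$ and $\beta_5=-a^5/5$. The bracket in (37) becomes

$$1-\frac4\gamma+\frac{12}{\gamma^2}-\frac{32}{\gamma^3}\Big(1-\frac{\pi^2}{15}\Big)+\frac{80}{\gamma^4}\Big(1-\frac{4\pi^2}{15}\Big)-\frac{192}{\gamma^5}\Big(1-\frac{2\pi^2}3+\frac{\pi^4}{70}\Big),$$

which is the known strong-coupling series of the Bethe ansatz solution [20].

## 10. Conclusions

We have proved that two-body scattering fixes the equation of state of a dilute, repulsive, spinless Fermi gas through fifth order in the gas parameter. This includes the fermionic case of the second-order problem of ref. [9]. It also extends the phase-shift formula of ref. [6] by four orders in the dilute regime.

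Our statement about $\mathcal K$ concerns the compressibility, averaged over a narrow range of densities. We have not derived the power-law decay of correlation functions. Attractive potentials and penetrable bosons are not covered. We expect, but have not proved, that the exponent six is optimal, and that the next coefficient contains the three-body hypervolume of ref. [13].
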